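\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\td}{\operatorname{td}}

\begin{document}

\title[Global Rigidity on Products]{Generic Rigidity and Global Rigidity of Frameworks on Products of Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

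\begin{abstract}
Hendrickson's conditions of connectivity and redundant rigidity characterise generic global rigidity in the plane and on the cylinder, but not in $\bR^d$ for $d\geq 3$. We study frameworks with geodesic bars on an arbitrary Riemannian product of spheres, hyperbolic spaces and a Euclidean space. We show that the rigidity matroid is the union of the rigidity matroids of the factors, and that a non-complete graph is generically globally rigid if and only if it is redundantly rigid on the product and globally rigid in each factor. When the factors have dimension at most two this proves Hendrickson's conjecture for the product. It gives combinatorial characterisations of global rigidity on $\bS^2\times\bR$, on $\bH^2\times\bR$, and on homogeneous manifolds of every higher dimension. The main tool is the Ax--Schanuel theorem.
\end{abstract}

\maketitle

\section{Introduction}

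A bar-joint framework is obtained from a graph by placing its vertices in a metric space and regarding its edges as stiff bars. It is \emph{rigid} if the bar lengths determine its shape locally, and \emph{globally rigid} if they determine its shape outright. Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam} identified the graphs whose generic frameworks are rigid in $\bR^2$. A solution of the same problem in $\bR^3$ has only just appeared \cite{Graver}.

Call a graph \emph{redundantly rigid} if it is rigid and no single edge is needed for this. Hendrickson found two obstructions to global rigidity.

\begin{thm}[\cite{Hdk}]\label{thm:hen}
A non-complete graph which has a globally rigid generic framework in $\bR^d$ is $(d+1)$-connected and redundantly rigid in $\bR^d$.
\end{thm}

He conjectured that there are no others. This is easy on the line, and was proved in the plane through work of Connelly and of Jackson and Jord\'an.

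\begin{thm}[\cite{Con}, \cite{JJ}]\label{thm:plane}
For $d\leq 2$, every generic framework of a $(d+1)$-connected, redundantly rigid graph in $\bR^d$ is globally rigid.
\end{thm}

The conjecture is false for all $d\geq 3$, see \cite{Con91}, \cite{JKT}. In these dimensions there is an algebraic criterion, due to Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT}, which leads to a randomised algorithm.

One would like to know in which other geometries Hendrickson's conjecture is true. Nixon, Owen and Power \cite{NOP}, \cite{NOP2} proved versions of Laman's theorem on surfaces in $\bR^3$. Jackson, McCourt and Nixon \cite{JMN} carried Theorem \ref{thm:hen} over to the cylinder, cone and ellipsoid, and Jackson and Nixon \cite{JN} proved the converse on the cylinder. There are similar theorems for $\ell_p$-planes, see \cite{ST}. All of these geometries are two-dimensional. We know of no published combinatorial characterisation of globally rigid graphs on a homogeneous manifold of higher dimension.

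Here we take the ambient space to be a Riemannian product of spaces of constant curvature, and measure bars along geodesics. (The general theory of geodesic frameworks is set out in \cite{AH}. The bars in \cite{JMN} are chords.) This class contains the Thurston geometries $\bS^2\times\bR$ and $\bH^2\times\bR$, the polydiscs $\bH^2\times\dots\times\bH^2$, and the spaces of mixed curvature used to embed data \cite{GSGR}. We prove the following for any such product and any non-complete graph $G$.
\begin{itemize}
\item $G$ is rigid if and only if it has edge-disjoint spanning subgraphs, one for each factor, which are rigid in the Euclidean spaces of the corresponding dimensions (Theorem \ref{thm:rigid}).
\item $G$ is globally rigid if and only if it is redundantly rigid on the product and globally rigid in each of these Euclidean spaces (Theorem \ref{thm:main}).
\item If no factor has dimension greater than two, then $G$ is globally rigid if and only if it is $3$-connected and redundantly rigid (Corollary \ref{cor:hen}). This can be tested in polynomial time.
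\end{itemize}
The closest earlier result is that of Dewar and Kitson \cite{DK}, who characterise rigidity in certain normed spaces $X\oplus_\infty\bR$ by a decomposition into a rigid graph for $X$ and a spanning tree. There each bar sees just one factor. In a Riemannian product each bar sees all of them.

We end this section with a sketch of the proof. The squared length of a bar is a sum of contributions from the factors, and the task is to recover the summands from the sums. In a curved factor, distance is a multiple of the logarithm of an algebraic function. These logarithms are algebraically independent (Section \ref{sec:generic}), and this yields the rigidity theorem (Section \ref{sec:map}). If global rigidity fails, then on some open set there is a second realisation which depends analytically on the first. In Sections \ref{sec:constant} and \ref{sec:separate} we combine redundant rigidity with Ax's theorem \cite{Ax} to show that the logarithms for the two realisations are linearly related, edge by edge. The use of Ax's theorem to extract linear relations from an overdetermined system is familiar from the theory of atypical intersections, see \cite{Zil}. Section \ref{sec:unique} shows that these relations can only permute isometric factors. In Section \ref{sec:global} we deduce sufficiency, and prove necessity by adapting the circle argument of \cite{Hdk} and \cite{JMN}.

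\section{Frameworks on Products}

For $d\geq 2$ and $\kappa\neq 0$ we model the complete simply connected $d$-manifold of constant curvature $\kappa$ on a subset of $\bC^{d+1}$:
\begin{itemize}
\item if $\kappa>0$, the unit sphere $\bS^d\subset\bR^{d+1}$;
\item if $\kappa<0$, the set $\bH^d$ of points $(x_0,\sqrt{-1}\,x_1,\dots,\sqrt{-1}\,x_d)$ with all $x_j$ real, $x_0>0$ and $x_0^2-x_1^2-\dots-x_d^2=1$.
\end{itemize}
In both cases $x\cdot y=\cosh\theta(x,y)$, where $x\cdot y$ is the standard bilinear form and $\theta=\sqrt{-\kappa}\,\dist$. The square root is taken on the positive real or positive imaginary axis. The function $\theta$ depends only on $d$ and the sign of $\kappa$.

Throughout the paper
$$\M=\M_0\times\M_1\times\dots\times\M_s,$$
where $\M_0=\bR^{d_0}$ with $d_0\geq 0$, and for $i\geq 1$ the factor $\M_i$ is one of the spaces above, of dimension $d_i\geq 2$ and curvature $\kappa_i\neq 0$. We assume that at least two factors have positive dimension. Squared distance in $\M$ is the sum of the squared distances in the factors. Put $I=\{0,1,\dots,s\}$. Let $\Gamma$ be the group generated by the isometries of the factors and the interchanges of isometric factors.

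Let $G=(V,E)$ be a simple graph with $n\geq 2$ vertices, and let $K_V$ be the set of all pairs of vertices. A \emph{framework} on $\M$ is a pair $(G,p)$ with $p\in\M^V$. We write $p=(p^0,\dots,p^s)$ with $p^i\in\M_i^V$. Frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $\dist(p_u,p_v)=\dist(q_u,q_v)$ for all $uv\in E$, and \emph{congruent} if this holds for all $uv\in K_V$. We call $(G,p)$ \emph{globally rigid} if every equivalent framework is congruent to it, and \emph{rigid} if this holds in some neighbourhood of $p$.

A statement holds \emph{for generic $p$} if it holds outside a closed set of measure zero. The graph $G$ is rigid, or globally rigid, on $\M$ if $(G,p)$ is so for generic $p$. It is \emph{redundantly rigid} on $\M$ if $G$ and all the graphs $G-e$ are rigid on $\M$. On a single factor the sets involved are semi-algebraic, and these definitions agree with the usual ones. The factors are understood through the following results.

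\begin{thm}[\cite{SW}, \cite{CW}, \cite{GT}]\label{thm:transfer}
On $\bS^d$ and on $\bH^d$, the differentials of the edge lengths at a generic point represent the generic rigidity matroid of $\bR^d$. A graph is globally rigid on either space if and only if it is globally rigid in $\bR^d$.
\end{thm}

An \emph{equilibrium stress} of $(G,p)$ in $\bR^d$ is a vector $\omega\in\bR^E$ such that $\sum_u\omega_{uv}(p_v-p_u)=0$ for all $v$. Its \emph{stress matrix} is the Laplacian of $G$ with weights $\omega$.

\begin{thm}\label{thm:euclid}
Let $p\in(\bR^d)^V$ have algebraically independent coordinates, where $d\geq 1$.\\
(a) \textup{(\cite{GHT})} If $G$ is globally rigid in $\bR^d$ and $n\geq d+2$, then $(G,p)$ has a stress matrix of rank $n-d-1$.\\
(b) \textup{(\cite{GGJ})} Under the same hypotheses, the $d$-dimensional rigidity matroid of $G$ is connected.\\
(c) \textup{(\cite{Con})} If $G$ has minimum degree at least $d$, then no non-zero quadratic form vanishes on all the vectors $p_u-p_v$, $uv\in E$.
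\end{thm}

Let $r_i$ be the rank function of the generic rigidity matroid of $\bR^{d_i}$ on $K_V$. If $d_0=0$ then $r_0=0$, and every graph is rigid and globally rigid in $\bR^{d_0}$. We put
$$r=r_0+r_1+\dots+r_s,\qquad R=r(K_V).$$

\section{Generic Points and Transcendence}\label{sec:generic}

We use \emph{definable} to mean first-order definable in $\bR_{\mathrm{an},\exp}$, the real field with exponentiation and restricted analytic functions. The distance functions of $\M$ and its factors are definable. Hence so are the set of globally rigid frameworks of a given graph and the set of pairs $(p,q)$ with $q\in\Gamma p$. We need the following consequences of o-minimality, definable choice and analytic cell decomposition.

\begin{thm}[\cite{DM}, \cite{vdD}]\label{thm:omin}
(a) The closure of a definable subset of $\M^V$ with empty interior has measure zero.\\
(b) Let $S\subseteq\M^V\times\M^V$ and $h:\M^V\to\bC^k$ be definable, and suppose that the first projection of $S$ has non-empty interior. Then there are a non-empty open set $U\subseteq\M^V$ and a map $\phi:U\to\M^V$, with graph contained in $S$, such that $h\circ\phi$ is analytic.
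\end{thm}

For $e=uv\in E$ and $1\leq i\leq s$ define
$$\lambda_e(p)=\|p^0_u-p^0_v\|^2,\qquad \theta_{e,i}(p)=\theta(p^i_u,p^i_v).$$
We write $\lambda=(\lambda_e)_{e\in E}$, $\theta^i=(\theta_{e,i})_{e\in E}$ and $\theta=(\theta^1,\dots,\theta^s)$. Functions such as $\exp$ and $\cosh$ are applied to vectors coordinatewise.

Let $\W\subset\M^V$ consist of the configurations in which no two vertices are equal or antipodal in any curved factor. It is dense and open. It is also connected, since its complement is a finite union of closed submanifolds of codimension at least two. The functions $\theta_{e,i}$ are analytic on $\W$.

A \emph{box} is a set $U=U_0\times\dots\times U_s\subseteq\W$, with each $U_i\subseteq\M_i^V$ non-empty, open and connected, on which some of the real coordinates of the models form a coordinate system $t_1,\dots,t_m$. Fix a box $U$. Let $\bL$ be the field of fractions of the ring of complex-valued real analytic functions on $U$. Let $\bK$ be the subfield of elements which are algebraic over $\bC(t_1,\dots,t_m)$. It is closed under partial differentiation. Since $\cosh\theta_{e,i}$ is a polynomial in the coordinates, $\bK$ contains $\exp\theta_{e,i}$ and all the partial derivatives of $\theta_{e,i}$.

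\begin{thm}[Ax \cite{Ax}]\label{thm:ax}
Let $y$ and $g$ be finite tuples of analytic functions on $U$, and let $N$ be the dimension of the $\bQ$-span of $y$ modulo the constants. Then
$$\td[\bC(g,y,\exp y):\bC]\geq N+\rank d(g,y).$$
\end{thm}

Ax states this when $g$ is empty and the entries of $y$ are linearly independent modulo the constants. For the version above, pass to a basis among the entries of $y$ and adjoin the entries of $g$ one at a time. A function whose differential is not spanned by the differentials of a subfield is transcendental over that subfield.

\begin{lem}\label{lem:corner}
Let $h$ be the identity function or $\sinh$. Suppose that $g+\sum_{e,i}g_{e,i}\,h(\theta_{e,i})=0$ on $U$, where $g$ and the $g_{e,i}$ are polynomials in the coordinates. Then every $g_{e,i}$ vanishes on $\M^V$.
\end{lem}

\begin{proof}
The identity extends to $\W$ by analyticity and to $\M^V$ by continuity. Fix $p\in\W$, $e=uv$ and $i$. Move $p_v^i$ along the geodesic through $p^i_u$ and $p^i_v$, with arc length parameter $t$ vanishing at $p^i_u$. Every term except the one indexed by $(e,i)$ is analytic at $t=0$, so this term is analytic too. Near $t=0$ it equals $\operatorname{sign}(t)\,g_{e,i}(t)\,h(\sqrt{-\kappa_i}\,t)$. Hence $g_{e,i}$ vanishes along the geodesic, and in particular at $p$.
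\end{proof}

\begin{cor}\label{cor:indep}
The functions $\theta_{e,i}$ are algebraically independent over $\bK$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:corner} they are linearly independent modulo the constants. Theorem \ref{thm:ax}, with $g=(t_1,\dots,t_m)$, gives $\td[\bK(\theta):\bC]\geq s|E|+m$, while $\td[\bK:\bC]=m$.
\end{proof}

\section{The Rigidity Map}\label{sec:map}

Put $\gamma_i=-1/\kappa_i$. The \emph{rigidity map} $f_G:\M^V\to\bR^E$ lists the squared edge lengths
$$f_e=\lambda_e+\sum_{i=1}^s\gamma_i\theta_{e,i}^2.$$
Let $T_0\subseteq\bL^E$ be the column space of the Jacobian matrix $d\lambda$, and let $T_i$ be that of $d\theta^i$ for $i\geq 1$. We regard $T=T_0\oplus\dots\oplus T_s$ as a subspace of $\bL^{E\times I}$. It has a basis with entries in $\bK$. By Theorem \ref{thm:transfer}, its projection to the coordinates in $F\times I$ has dimension $r(F)$ for each $F\subseteq E$. Define $A:\bL^{E\times I}\to\bL^E$ by
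$$(Ax)_e=x_{e,0}+\sum_{i=1}^s2\gamma_i\theta_{e,i}\,x_{e,i}.$$
By the chain rule, $AT$ is the column space of $df_G$.

The next lemma is the standard way of representing a matroid union by indeterminates. Whiteley \cite{Whi} used it in rigidity theory. Here the geometry supplies the indeterminates.

\begin{lem}\label{lem:rado}
Let $S$ be a subspace of $\bL^{E\times I}$ which has a basis with entries in $\bK$, and let $S_F$ be its projection to the coordinates in $F\times I$. Then
$$\dim AS=\min_{F\subseteq E}\big(|E\setminus F|+\dim S_F\big).$$
\end{lem}

\begin{proof}
Regard $x_{e,i}$ and $(Ax)_e$ as linear forms on $S$. For $E'\subseteq E$, expand the exterior product of the forms $(Ax)_e$, $e\in E'$. There is one term for each map $j:E'\to I$, and different maps give different monomials in $\theta$. By Corollary \ref{cor:indep} the product is non-zero if and only if, for some $j$, the forms $x_{e,j(e)}$, $e\in E'$, are independent. Thus $\dim AS$ is the largest size of an independent partial transversal of the sets $\{x_{e,i}:i\in I\}$. The formula is now Rado's theorem \cite[Chapter 11]{Oxl}.
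\end{proof}

\begin{thm}\label{thm:rigid}
For generic $p$, the rank of $df_G|_p$ is
$$\rho(E)=\min_{F\subseteq E}\big(|E\setminus F|+r(F)\big).$$
Moreover $G$ is rigid on $\M$ if and only if either $G$ is complete or $\rho(E)=R$. The latter holds if and only if $G$ has edge-disjoint spanning subgraphs $G_0,\dots,G_s$ such that $G_i$ is rigid in $\bR^{d_i}$.
\end{thm}

\begin{proof}
The rank formula is Lemma \ref{lem:rado} with $S=T$, since $f_G$ is analytic on the connected set $\W$. By the matroid union theorem \cite[Chapter 11]{Oxl}, $\rho(E)$ is the maximum of $\sum_i r_i(E_i)$ over disjoint sets $E_i\subseteq E$. This gives the last assertion.

As in \cite{AR}, the constant rank theorem shows that a generic framework is rigid if $\rho(E)=\rho(K_V)$, and is not rigid otherwise. The function $F\mapsto|K_V\setminus F|+r(F)$ is submodular, so it has a unique largest minimiser. This set is invariant under all permutations of $V$, and so is empty or equal to $K_V$. Hence $\rho(K_V)=\min\{\binom n2,R\}$. If $G$ is not complete then $\rho(E)<\binom n2$, and so $\rho(E)=\rho(K_V)$ if and only if $\rho(E)=R$.
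\end{proof}

\begin{cor}\label{cor:redundant}
Suppose that $G$ is redundantly rigid on $\M$. Then:\\
(a) $\dim T=R$ and $A$ is injective on $T$;\\
(b) $|E\setminus F|+r(F)>R$ for every proper subset $F$ of $E$;\\
(c) $r_i(E-e)=r_i(K_V)$ for all $e\in E$ and $i\in I$, and hence $n\geq d_i+2$.
\end{cor}

\begin{proof}
No graph $G-e$ is complete, so $\rho(E-e)=R$ for all $e\in E$. Parts (a) and (c) follow because $\rho\leq r\leq R$, and a dependent set in the rigidity matroid of $\bR^d$ has at least $d+2$ vertices. For (b), choose $e\notin F$ and use the formula for $\rho(E-e)$.
\end{proof}

\section{Constant Tangent Vectors}\label{sec:constant}

In this section and the next two we assume that
\begin{equation}\label{hyp}
\text{$G$ is redundantly rigid on $\M$ and globally rigid in each $\bR^{d_i}$.}
\end{equation}

\begin{lem}\label{lem:constant}
No $T_i$ contains a non-zero vector with entries in $\bC$.
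\end{lem}

\begin{proof}
Let $b\in T_i\cap\bC^E$.

\smallskip\noindent
{\bf Case 1}: $i\geq 1$. Fix $e\in E$. By Corollary \ref{cor:redundant}(c) there is a linear dependence $\sum_{k\in E}\sigma_k\,d(\cosh\theta_{k,i})=0$ with $\sigma_e\neq0$. We may take the $\sigma_k$ to be polynomials in the coordinates. Since $b\in T_i$ we have $\sum_k\sigma_kb_k\sinh\theta_{k,i}=0$. Lemma \ref{lem:corner} gives $b_e=0$.

\smallskip\noindent
{\bf Case 2}: $i=0$. We may assume that $d=d_0\geq1$. We write $p$ for $p^0$ and work over the rational function field $\bC(p)$. Let $J$ be the rigidity matrix, so that $(Ja)_{uv}=(p_u-p_v)\cdot(a_u-a_v)$, and choose $a$ with $b=Ja$. By Theorem \ref{thm:euclid}(a) there is $\omega\in\bC(p)^E$ with $\omega^TJ=0$ whose stress matrix $\Omega$ has rank $n-d-1$.

Let $\partial$ denote differentiation with respect to the $k$th coordinate of $p_v$. Since $\omega^Tb=0$ and $b$ is constant,
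$$0=(\partial\omega)^TJa=-\omega^T(\partial J)a=-\sum_u\omega_{uv}(a_{v,k}-a_{u,k}).$$
So each coordinate of $a$ lies in $\ker\Omega$, which is spanned by the all-ones vector and the coordinates of $p$. Thus $a$ is an affine image of $p$. It follows that there is a quadratic form $B$ over $\bC(p)$ with $b_{uv}=B(p_u-p_v)$ for all $uv\in E$.

By Theorem \ref{thm:hen}, each graph $G-v$ has minimum degree at least $d$. By Theorem \ref{thm:euclid}(c), the equations for the edges of $G-v$ determine $B$. Hence $B$ does not depend on $p_v$. This holds for every $v$, so $B$ has constant coefficients. As $B(p_u-p_v)$ is constant for $uv\in E$, we have $B=0$ and $b=0$.
\end{proof}

\begin{lem}\label{lem:key}
If $\alpha\in\bC^{E\times I}$ and $A\alpha\in AT$, then $\alpha=0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:rado} to $S=T+\bL\alpha$. We have $\dim AS=R$ and $\dim S_F\geq r(F)$. By Corollary \ref{cor:redundant}(b) the minimum can only be attained at $F=E$. Thus $\dim S=R$ and $\alpha\in T$. Now use Lemma \ref{lem:constant}.
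\end{proof}

\section{Separating the Edge Lengths}\label{sec:separate}

In this section and the next, $\phi:U\to\M^V$ is a map on a box such that $f_G\circ\phi=f_G$ and the functions
$$\lambda'=\lambda\circ\phi,\qquad\theta'=\theta\circ\phi$$
are analytic. We do not assume that $\phi(p)$ is generic in any sense.

Let $Z_0\subseteq\bC^E$ be the Zariski closure of $\lambda(\M^V)$, and for $i\geq 1$ let $Z_i$ be that of $\cosh\theta^i(\M^V)$. These maps are polynomial, so $\dim Z_i$ is their generic rank $r_i(E)$.

\begin{lem}\label{lem:linear}
We have $\theta'=O\theta+c$ for an invertible rational matrix $O$ and a constant vector $c$.
\end{lem}

\begin{proof}
Let $N$ and $N'$ be the dimensions of the $\bQ$-spans of $(\theta,\theta')$ and of $\theta'$, modulo the constants. Consider the subfields
$$\bF'=\bC(\lambda',\theta',\exp\theta'),\qquad \bF=\bF'(\lambda,\theta,\exp\theta)$$
of $\bL$. Since $(\lambda',\cosh\theta')$ takes values in $Z_0\times\dots\times Z_s$, we have $\td[\bF':\bC]\leq R+N'$. Since $d(\lambda,\theta)$ has rank $R$, Theorem \ref{thm:ax} gives $\td[\bF:\bC]\geq R+N$. So the $\bL$-vector space $\mathcal D$ of derivations $\bF\to\bL$ which vanish on $\bF'$ satisfies
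\begin{equation}\label{eq:der}
\dim\mathcal D=\td[\bF:\bF']\geq N-N'.
\end{equation}

Let $\Lambda$ be the space of vectors $a\in\bQ^{s|E|}$ for which $a\cdot\theta$ is a rational combination of the entries of $\theta'$ plus a constant. Let $Y\subseteq\bL^{s|E|}$ be the annihilator of $\Lambda$. It has a rational basis and dimension $N-N'$. We regard $Y$ as a subspace of $\bL^{E\times I}$ whose coordinates in $E\times\{0\}$ are zero, and put
$$Y_1=\{\alpha\in Y:A\alpha\in AT_0\},\qquad Y_2=Y\cap T.$$
As $A$ is injective on $T$, we have $Y_1\cap Y_2\subseteq Y\cap T_0=0$.

\begin{claim}
$\dim\mathcal D\leq\dim Y_1+\dim Y_2$.
\end{claim}

\begin{proof}
For $D\in\mathcal D$ put $\alpha=D\theta$ and $\beta=D(\exp\theta)/\exp\theta$. (These need not be equal, since $D$ is an abstract derivation.) If $a\in\Lambda$, then $a\cdot\theta$ and $\exp(k\,a\cdot\theta)$ lie in $\bF'$ for a positive integer $k$ which clears all denominators. Hence $a\cdot\alpha=a\cdot\beta=0$, and $\alpha,\beta\in Y$.

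Extend $D$ to a derivation of $\bL$. On $\bK$ it agrees with $\sum_l(Dt_l)\,\partial/\partial t_l$, because $\bK$ is algebraic over $\bC(t_1,\dots,t_m)$. The entries of $\lambda$ and $\exp\theta$ lie in $\bK$, so $(D\lambda,\beta)\in T$. Thus $\beta\in Y_2$ and $D\lambda\in T_0$.

Each $f_e=f_e\circ\phi$ lies in $\bF'$, so $0=Df_G=A(D\lambda,\alpha)$. Therefore $\alpha\in Y_1$, and $D\lambda=-A\alpha$ is determined by $\alpha$. It follows that $D\mapsto(\alpha,\beta)$ is an injective linear map $\mathcal D\to Y_1\times Y_2$.
\end{proof}

The claim and \eqref{eq:der} give $Y=Y_1\oplus Y_2$, so $AY\subseteq AT$. Applying Lemma \ref{lem:key} to a rational basis of $Y$, we find that $Y=0$. So every entry of $\theta$ is a rational combination of the entries of $\theta'$ plus a constant. The square matrix of coefficients is invertible by Corollary \ref{cor:indep}.
\end{proof}

\begin{lem}\label{lem:edgewise}
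We have $\lambda'=\lambda$. For each $e\in E$ there is an invertible rational matrix $O_e$ such that $(\theta'_{e,i})_{i}=O_e(\theta_{e,i})_{i}$, and
\begin{equation}\label{eq:quad}
\sum_{i=1}^s\gamma_i(\theta'_{e,i})^2=\sum_{i=1}^s\gamma_i\theta_{e,i}^2.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:linear}, the vector $b=\lambda'-\lambda$, whose entries are $\sum_i\gamma_i(\theta_{e,i}^2-(\theta'_{e,i})^2)$, does not depend on $p^0$. Fix $p^1,\dots,p^s$, so that $b$ is constant. Then $\lambda(p^0)+b\in Z_0$ for all $p^0\in U_0$, and hence $Z_0+b\subseteq Z_0$. Iterating and taking Zariski closures gives $Z_0+\bC b\subseteq Z_0$. The map $(p^0,t)\mapsto\lambda(p^0)+tb$ therefore has rank at most $r_0(E)$, so $b\in T_0$. By Lemma \ref{lem:constant}, $b=0$. This proves $\lambda'=\lambda$ and \eqref{eq:quad}.

By Lemma \ref{lem:linear} and Corollary \ref{cor:indep}, \eqref{eq:quad} is an identity between polynomials in the variables $\theta$. Differentiating with respect to $\theta_{e,j}$ shows that $\theta_{e,j}$ is a linear combination of $\theta'_{e,1},\dots,\theta'_{e,s}$. The $s$ functions $\theta_{e,j}$ are linearly independent, so the two $s$-tuples have the same span. Hence $c=0$ and $O$ is block diagonal, with one block for each edge.
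\end{proof}

\section{Unique Factors}\label{sec:unique}

We next show that the matrices $O_e$ are all equal to one permutation matrix.

\begin{lem}\label{lem:perm}
There is a permutation $\pi$ of $\{1,\dots,s\}$ such that, for each $i$, we have $d_i=d_{\pi(i)}$, $\kappa_i/\kappa_{\pi(i)}>0$ and
$$(\theta')^i=a_i\,\theta^{\pi(i)},\qquad\text{where }a_i=\sqrt{\kappa_i/\kappa_{\pi(i)}}.$$
\end{lem}

\begin{proof}
Let $T_+=T_1\oplus\dots\oplus T_s$, and let $P_i$ be the projection onto the coordinates in $E\times\{i\}$. The space $P_iOT_+$ is the column space of $d(\theta')^i$. It has dimension at most $r_i(E)$, since $\cosh(\theta')^i$ takes values in $Z_i$ and no entry of $\theta'$ is constant. These bounds add up to $\dim OT_+$. Hence they are all attained, and $OT_+=\bigoplus_iP_iOT_+$. In particular $Q_i=O^{-1}P_iO$ maps $T_+$ into itself.

Fix $i$. By Lemma \ref{lem:edgewise}, the block of $Q_i$ with rows in $E\times\{j\}$ and columns in $E\times\{k\}$ is a constant diagonal matrix $C_{jk}$. It satisfies $C_{jk}T_k\subseteq T_j$.

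Suppose that $j\neq k$. The matrix $d\theta^j$ depends only on $p^j$, and $d\theta^k$ depends only on $p^k$. So for each fixed $p^k$, the columns of $C_{jk}\,d\theta^k$ are constant vectors in $T_j$. They vanish by Lemma \ref{lem:constant}. No row of $d\theta^k$ is zero, so $C_{jk}=0$.

Since $C_{jj}$ preserves $T_j$, the space $T_j$ is the direct sum of its intersections with the eigenspaces of $C_{jj}$. These are coordinate subspaces, so two distinct eigenvalues would give a separation of the $d_j$-dimensional rigidity matroid of $G$. By Theorem \ref{thm:euclid}(b), $C_{jj}$ is scalar.

Thus $Q_i$ is a linear combination of the $P_j$. It is an idempotent of rank $|E|$, so $Q_i=P_{\pi(i)}$ for some index $\pi(i)$. The $Q_i$ are distinct, so $\pi$ is a permutation. From $P_iO=OP_{\pi(i)}$ we obtain $\theta'_{e,i}=a_{e,i}\theta_{e,\pi(i)}$ with $a_{e,i}\in\bQ$. By \eqref{eq:quad}, $a_{e,i}^2=\kappa_i/\kappa_{\pi(i)}$. The two curvatures therefore have the same sign, and $a_{e,i}>0$ because distances are non-negative.

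Finally $r_i(E)=\dim P_iOT_+=r_{\pi(i)}(E)$. By Corollary \ref{cor:redundant}(c) we have $r_i(E)=d_in-\binom{d_i+1}2$ and $d_i\leq n-2$. This expression is strictly increasing in $d_i$ in that range, so $d_i=d_{\pi(i)}$.
\end{proof}

\begin{lem}\label{lem:curv}
In Lemma \ref{lem:perm} we have $\kappa_i=\kappa_{\pi(i)}$ for all $i$.
\end{lem}

\begin{proof}
Suppose not. Since $a_1\cdots a_s=1$, some $a=a_i$ is less than $1$. Put $j=\pi(i)$. The factors $\M_i$ and $\M_j$ have the same model, and $\theta^i$ and $\theta^j$ are the same function on it. Let $\Theta\subseteq\bC^E$ be their common image.

Let $g$ be an entire function on $\bC^E$ which vanishes on $\Theta$. Then $g(a\theta^j)=g((\theta')^i)=0$ on $U$, and hence $g(a\theta^j)=0$ on $\M^V$. So $x\mapsto g(ax)$ also vanishes on $\Theta$. By induction $g(a^kx)=0$ for all $x\in\Theta$ and $k\geq0$. As $a^k\to0$, we have $g(tx)=0$ for all $t\in\bC$.

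Since $r_j(E)<|E|$, some non-zero polynomial $P$ vanishes on $Z_j$. Take $g=P\circ\cosh$. By Lemma \ref{lem:corner}, each rational linear relation among the entries of $\theta^j$ holds only on a null set, so we can choose $x\in\Theta$ with entries linearly independent over $\bQ$. The functions $t\mapsto\exp(tx_e)$ are then algebraically independent, and hence so are the functions $t\mapsto\cosh(tx_e)$. This contradicts $P(\cosh tx)=0$.
\end{proof}

\section{Global Rigidity}\label{sec:global}

We begin with sufficiency.

\begin{thm}\label{thm:suff}
Suppose that $G$ satisfies \eqref{hyp}. Then, for generic $p$, every framework $(G,q)$ equivalent to $(G,p)$ has $q\in\Gamma p$.
\end{thm}

\begin{proof}
Suppose not, and apply Theorem \ref{thm:omin} to the set of pairs $(p,q)$ with $f_G(q)=f_G(p)$ and $q\notin\Gamma p$. We obtain a box $U$ and a map $\phi$ as in Section \ref{sec:separate}, with $\phi(p)\notin\Gamma p$ for all $p\in U$.

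By Theorem \ref{thm:transfer} we can choose $p\in U$ so that each $(G,p^i)$ is globally rigid on $\M_i$. Let $q=\phi(p)$. By Lemma \ref{lem:edgewise}, $(G,q^0)$ is equivalent to $(G,p^0)$. By Lemmas \ref{lem:perm} and \ref{lem:curv}, for $i\geq1$ the spaces $\M_i$ and $\M_{\pi(i)}$ are isometric and $(G,q^i)$ is equivalent to $(G,p^{\pi(i)})$. So all these pairs of frameworks are congruent. Congruent configurations in a single factor differ by an isometry of that factor. Hence $q\in\Gamma p$, a contradiction.
\end{proof}

For necessity we first consider obstructions which lie in one factor.

\begin{prop}\label{prop:factor}
(a) If $G$ is globally rigid on $\M$, then it is globally rigid in each $\bR^{d_i}$.\\
(b) If $G$ has a separating set of at most $\max_id_i$ vertices, then $(G,p)$ is not globally rigid for generic $p$.
\end{prop}

\begin{proof}
Replacing one component $p^i$ by an equivalent but non-congruent configuration on $\M_i$ gives an equivalent but non-congruent framework on $\M$. Part (a) follows from this and Theorem \ref{thm:transfer}. For (b), work in a factor of largest dimension. Choose a totally geodesic hypersurface which contains the separating set and no other vertex, and reflect one side of the separation in it.
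\end{proof}

The remaining obstruction is an edge which is not redundant.

\begin{thm}\label{thm:nec}
Suppose that $G$ is neither complete nor redundantly rigid on $\M$. Then $(G,p)$ is not globally rigid for generic $p$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:omin}(a) it is enough to prove this for almost all $p$. By the proof of Theorem \ref{thm:rigid} we may assume that $G$ is rigid. Then $\rho(E)=R$, and $n\geq d_i+2$ for all $i$ because $G$ is not complete and is rigid in $\bR^{d_i}$. Each graph $K_n-e$ contains a copy of $G$, so $K_n$ satisfies \eqref{hyp}. By Theorem \ref{thm:suff}, for generic $p$ the configurations congruent to $p$ are exactly those in $\Gamma p$.

Choose $e\in E$ with $\rho(E-e)=R-1$, and a spanning subgraph $H$ of $G-e$ whose edges form a base of $E-e$ for $\rho$. By Theorem \ref{thm:rigid}, $H+e$ has two edge-disjoint connected spanning subgraphs. Hence $H$ is connected.

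Let $\Delta$ be the closed set of configurations $q$ for which one of the following holds:
\begin{itemize}
\item two vertices are equal or antipodal in a curved factor $\M_i$;
\item some $q^i$, with $d_i\geq 1$, lies in a totally geodesic hypersurface;
\item $q^i$ and $q^j$ are congruent, for two isometric factors $\M_i$ and $\M_j$.
\end{itemize}

\begin{claim}
$f_H(\Delta)$ has measure zero in $\bR^{R-1}$.
\end{claim}

\begin{proof}
The value $f_H(q)$ depends only on the congruence classes of $q^0,\dots,q^s$, and these form a definable family of dimension $R$. In the first case $q^i$ is determined by $n-1$ of its points, which lowers the dimension by $d_i$. In the second case the dimension drops by $n-d_i$, and in the third by $r_i(K_V)$. Each of these numbers is at least two.
\end{proof}

The group $\Gamma$ acts properly and freely on $\M^V\setminus\Delta$. The quotient $\N$ is therefore a manifold, of dimension $R$, on which $f_H$ and $f_G$ induce smooth maps. The map $f_H$ is a submersion at almost every $p$. So, by the claim and Sard's theorem, for almost all $p$ the point $f_H(p)$ lies outside $f_H(\Delta)$ and is a regular value of $f_H$ on $\N$. Fix such a $p$, with $\rank df_G|_p=R$ and with $\Gamma p$ equal to the congruence class of $p$.

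The fibre of $f_H$ through $p$ is closed and misses $\Delta$. It is compact modulo $\Gamma$, since $H$ is connected and $\Gamma$ is transitive on $\M$. Its image in $\N$ is thus a compact $1$-manifold, and the component $\mathcal O$ which contains $\Gamma p$ is a circle.

The rank of $df_{G-e}$ is nowhere greater than $R-1$, so $f_{G-e}$ is constant on $\mathcal O$. Since $\rank df_G|_p=R$, the restriction of $f_e$ to $\mathcal O$ has non-zero derivative at $\Gamma p$. It must therefore take the value $f_e(p)$ at a second point $\Gamma q$ of the circle. Then $(G,q)$ is equivalent but not congruent to $(G,p)$.
\end{proof}

Theorem \ref{thm:suff}, Proposition \ref{prop:factor}(a) and Theorem \ref{thm:nec} together give the main result.

\begin{thm}\label{thm:main}
A graph $G$ is globally rigid on $\M$ if and only if either $G$ is complete, or $G$ is redundantly rigid on $\M$ and globally rigid in $\bR^{d_i}$ for every $i\in I$.
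\end{thm}

Recall that a \emph{Laman graph} has $2n-3$ edges, and that each of its subgraphs on $n'\geq2$ vertices has at most $2n'-3$ edges.

\begin{cor}\label{cor:hen}
Suppose that $\M$ has $k$ factors of dimension two, $l\leq 1$ of dimension one, and none of larger dimension. Then, for generic $p$, the framework $(G,p)$ is globally rigid on $\M$ if and only if either $G$ is complete or $G$ is $3$-connected and redundantly rigid on $\M$. Redundant rigidity means that $G$, and each graph $G-e$, contains $k$ spanning Laman graphs and $l$ spanning trees, all edge-disjoint.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{prop:factor}(b) and Theorem \ref{thm:nec}. Conversely, suppose that $G$ is $3$-connected and redundantly rigid on $\M$. By Corollary \ref{cor:redundant}(c) it is redundantly rigid in each $\bR^{d_i}$. Theorem \ref{thm:plane} shows that \eqref{hyp} holds, and Theorem \ref{thm:suff} applies. The last sentence follows from Theorem \ref{thm:rigid} and Laman's theorem.
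\end{proof}

\section{Concluding Remarks}

\noindent1. The conditions in Corollary \ref{cor:hen} can be tested in polynomial time, using the matroid union algorithm and a test for Laman's count. The results of \cite{Graver} and \cite{Alg} provide a deterministic polynomial algorithm for the rigidity matroid of $\bR^3$. With Theorem \ref{thm:rigid} they give one for rigidity on $\M$ whenever all $d_i\leq 3$. This includes $\bS^3\times\bR^3$, the universal cover of the space of positions of a rigid body.

\smallskip
\noindent2. Hendrickson's conditions are not sufficient when $d=\max_id_i\geq3$. Arrange six large cliques in a ring, with consecutive cliques sharing two vertices, and cone $d-3$ times. This graph is $(d+1)$-connected and rigid in $\bR^d$, but not globally rigid there, by \cite{JKT} and \cite{CW}. If the cliques are large enough then it is redundantly rigid on $\M$, since the subgraphs required by Theorem \ref{thm:rigid} can be chosen one clique at a time. By Proposition \ref{prop:factor}(a) it is not globally rigid on $\M$.

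\smallskip
\noindent3. The proofs depend on the transcendence of geodesic distance. They say nothing about products with chordal bars. Some such hypothesis is needed: Theorem \ref{thm:rigid} would be false if $\bR^2$ were treated as a product of two lines.

\smallskip
\noindent4. Distance in an irreducible symmetric space of higher rank is also built from logarithms of algebraic functions. For these spaces we do not know the rank function which should replace $r$. We propose the following, which for $k=2$ is Laman's theorem on $\bH^2$.

\begin{con}
Let $m=\binom{k+1}2-1$. The differentials of the edge lengths of a generic framework on $\mathrm{SL}_k(\bR)/\mathrm{SO}(k)$ are linearly independent if and only if every subgraph $(V',E')$ with $|V'|\geq2$ has $|E'|\leq m|V'|-(k^2-1)$.
\end{con}

\end{document}
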